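\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nav}{\mathcal{N}^{\mathrm{av}}}
\newcommand{\Npa}{\mathcal{N}^{\mathrm{path}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ay}{\alpha_{\mathcal{Y}}}
\newcommand{\az}{\alpha_{\mathcal{Z}}}
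\DeclareMathOperator{\sgn}{sgn}

\title{BSDE with time delayed generators: $L^p$-solutions,\\ the critical horizon and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The existence and uniqueness theorem of \cite{DRZ} for backward stochastic differential equations with time delayed generators requires a smallness condition that deteriorates with the exponent $p$ and with the dimension. We prove that well-posedness in $L^p$ does not depend on $p\in(1,\infty)$, and that it holds as long as the solution of an explicit deterministic delay equation stays positive. For real-valued equations this condition is also necessary, and it restricts neither the delay nor the Lipschitz constant in the control variable. For systems it is necessary and sufficient in the larger class of pathwise Lipschitz generators. When only the total masses of the delay measures are known, the optimal constant in the smallness condition is $7/4$.
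\end{abstract}

\section*{Introduction}

Backward stochastic differential equations whose generator depends on the past of the solution (delay BSDEs) were studied systematically by \cite{DI}. In the formulation of \cite{DRZ} they read
\begin{equation}\label{eq:drz}
Y_t=\xi+\int_t^T f\Big(s,\int_{-T}^0Y_{s+v}\,\ay(\ud v),\int_{-T}^0Z_{s+v}\,\az(\ud v)\Big)\ud s-\int_t^TZ_s\,\ud W_s .
\end{equation}
Here $Y$ takes values in $\R^m$, both processes vanish at negative times, $\ay$ and $\az$ are finite measures on $[-T,0)$, and $|f(s,y,z)-f(s,y',z')|^2\le K(|y-y'|^2+|z-z'|^2)$. In contrast with the theory of \cite{PP}, Lipschitz continuity guarantees neither existence nor uniqueness. \cite{DI} gave counterexamples and proved well-posedness in $L^2$ for small $K$ or $T$.

Theorem 2.14 of \cite{DRZ} provides solutions in $L^p$ for $p>2$, under a compatibility condition on $K$, $T$ and both measures. The admissible values of $K$ shrink to zero as $p$ or $m$ grows. Write $\|\cdot\|$ for total mass. In $L^2$, \cite{LT} obtained the sufficient conditions $K\|\ay\|^2T^2\le1/25$ and $K\|\az\|^2T\le1/25$. \cite{ROA} reached all $p>1$ for a wider class of generators, again with a condition that depends on $p$. Arbitrary horizons have been treated for short delays (\citealp[Theorem 2.2]{DI}; \citealp{CDMZ}) and for generators of a special form (\citealp[Theorem 2.3]{DI}; \citealp{HL}). To our knowledge the exact range of well-posedness has not been identified, even for $p=2$ and $m=1$.

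We first show that the exponent plays no role. If all equations \eqref{eq:drz} with given $K,T,\ay,\az$ and given dimensions are uniquely solvable in $L^p$ for one $p\in(1,\infty)$, then they are so for every such $p$.

We then locate the threshold. Let $\mu$ and $\nu$ be the images of $\sqrt K\ay$ and $\sqrt K\az$ under $v\mapsto-v$. Let $T^*$ be the first zero of the function $x$ with $x(0)=1$ and
\[
x'=-x*\mu\quad\text{if }m=1,\qquad\qquad x'=-x*\mu-\frac{(x*\nu)^2}{2x}\quad\text{if }m\ge2 .
\]
For $T<T^*$, equation \eqref{eq:drz} is well posed in every $L^p$ (Theorem \ref{thm:main}). For $m=1$ the condition $T<T^*$ is also necessary, and it does not involve $\az$. For $m\ge2$ it is necessary and sufficient for the larger class of generators whose increments are bounded by $|Y-Y'|*\mu+|Z-Z'|*\nu$. For systems of the particular form \eqref{eq:drz} we prove necessity only in special cases. As a consequence, \eqref{eq:drz} is well posed in every $L^p$ if
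\begin{equation}\label{eq:explicit}
\sqrt K\,\|\ay\|\,T<\tfrac74\quad(m=1),\qquad\qquad
\big(2\sqrt K\,\|\ay\|+K\|\az\|^2\big)T<\tfrac74\quad(m\ge2),
\end{equation}
and in both conditions $7/4$ is optimal.

The proofs reduce everything to a bound for $|Y_0|$ under a deterministic perturbation of the generator. Such a bound lets us patch short intervals whose length does not shrink along the way. This idea comes from the method of decoupling fields for coupled forward-backward equations; see \cite{Delarue}, \cite{MWZZ} and, in $L^p$, \cite{Zhou}. For $m=1$ the bound comes from a change of measure, as in \cite{EPQ} and in the treatment of linear generators by \cite{DI}. For $m\ge2$ it comes from It\^o's formula with a weight built from $x$.

Section \ref{sec:prelim} contains the notation. Section \ref{sec:general} gives the a priori estimates and the independence of $p$. Section \ref{sec:critical} identifies the critical horizon, and Section \ref{sec:explicit} derives \eqref{eq:explicit} and a criterion for solvability on all horizons.

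\section{Preliminaries}\label{sec:prelim}

Let $(W_t)_{t\ge0}$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$. Fix $T>0$ and $m\ge1$. The exponents $p,q,r$ always lie in $(1,\infty)$. Vectors and matrices carry the Euclidean norm, and $\hat v=v/|v|$ with $\hat0=0$. Processes are progressively measurable, and inequalities between them hold $\ud t\otimes\ud\IP$-a.e. We use four spaces:
\begin{itemize}
\item $L^p$, the $\cF_T$-measurable random variables with $\|\xi\|_p=\E[|\xi|^p]^{1/p}<\infty$;
\item $\cS^p$, the continuous processes with $\|Y\|_{\cS^p}=\|\sup_{s\le T}|Y_s|\|_p<\infty$;
\item $\cH^p$, the processes with $\|Z\|_{\cH^p}=\|(\int_0^T|Z_s|^2\ud s)^{1/2}\|_p<\infty$;
\item $\cL^p$, the processes with $\|F\|_{\cL^p}=\|\int_0^T|F_s|\ud s\|_p<\infty$.
\end{itemize}

\subsubsection*{Convolutions and triples}

For a finite measure $\rho$ on $[0,\infty)$ put $(\varphi*\rho)(s)=\int_{[0,s]}\varphi(s-u)\rho(\ud u)$. This operation has norm at most $\|\rho\|$ on $L^1(0,T)$ and on $L^2(0,T)$. For bounded $x$ and integrable $\varphi$, Fubini's theorem gives
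\begin{equation}\label{eq:fubini}
\int_0^Tx(T-s)\,(\varphi*\rho)(s)\,\ud s=\int_0^T(x*\rho)(T-s)\,\varphi(s)\,\ud s .
\end{equation}

A \emph{$p$-triple on $[t,T]$} is an element $(Y,Z,F)$ of $\cS^p\times\cH^p\times\cL^p$ over the interval $[t,T]$, with values in $\R^m\times\R^{m\times d}\times\R^m$, such that
\[
Y_s=Y_T+\int_s^TF_u\,\ud u-\int_s^TZ_u\,\ud W_u,\qquad t\le s\le T .
\]
All three processes are set equal to zero on $[0,t)$. By martingale representation, every $(Y_T,F)\in L^p\times\cL^p$ determines exactly one $p$-triple. The inequalities of Doob and Burkholder--Davis--Gundy give a constant $c_p$, depending only on $p$, such that for $t\le t'\le T$
\begin{equation}\label{eq:basic}
\|(Y,Z)\|_{p,[t,t']}:=\Big\|\sup_{t\le s\le t'}|Y_s|+\Big(\int_t^{t'}|Z_s|^2\ud s\Big)^{1/2}\Big\|_p\le c_p\Big\||Y_{t'}|+\int_t^{t'}|F_s|\ud s\Big\|_p .
\end{equation}

\section{General results on well-posedness in $L^p$}\label{sec:general}

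\subsection{Two classes of time delayed generators}

Fix finite measures $\mu,\nu$ on $[0,\infty)$ and put $\kappa=\|\mu\|\vee\|\nu\|$. The symbol $\cN$ stands for either of the \emph{gauges}
\begin{align*}
\Nav_s(Y,Z)&=\big(|(Y*\mu)(s)|^2+|(Z*\nu)(s)|^2\big)^{1/2},\\
\Npa_s(Y,Z)&=(|Y|*\mu)(s)+(|Z|*\nu)(s).
\end{align*}
Clearly $\Nav\le\Npa$. We study the equation
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tf(s,Y,Z)\,\ud s-\int_t^TZ_s\,\ud W_s,\qquad0\le t\le T,
\end{equation}
under the following assumptions:
\begin{enumerate}[(H1)]
\item $\xi\in L^p$;
\item $f$ assigns a process $f(\cdot,Y,Z)$ to each $(Y,Z)\in\cS^p\times\cH^p$, and
\[
|f(s,Y,Z)-f(s,Y',Z')|\le\cN_s(Y-Y',Z-Z');
\]
\item $f(\cdot,0,0)\in\cL^p$.
\end{enumerate}
With $\mu,\nu$ as in the introduction, equation \eqref{eq:drz} satisfies (H2) for $\Nav$. Assumption (H3) is weaker than the condition $f(\cdot,0,0)\in\cH^p$ of \cite{DRZ}.

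\begin{definition}
Given $T$, $m$ and $d$, the gauge $\cN$ is \emph{well posed in $L^p$} if \eqref{eq:bsde} has exactly one solution in $\cS^p\times\cH^p$ whenever (H1)--(H3) hold.
\end{definition}

Each $\cN_s$ is a seminorm that depends only on the paths up to time $s$, and $\cN$ commutes with time shifts to the right. For $(Y,Z)\in\cS^p\times\cH^p$ we have $\cN(Y,Z)\in\cH^p$. If $(Y,Z)$ vanishes outside $[t,t']$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:short}
\|\cN(Y,Z)\|_{\cL^p}\le\kappa\max\{t'-t,\sqrt{t'-t}\}\,\|(Y,Z)\|_{p,[t,t']}.
\end{equation}
For a triple on $[t,T]$ put $e=F/\max\{|F|,\cN(Y,Z)\}$, with $0/0=0$. Then
\begin{equation}\label{eq:dec}
F=e\,\cN(Y,Z)+g,\qquad|e|\le1,\qquad|g|=\big(|F|-\cN(Y,Z)\big)^+ .
\end{equation}
We call $R=|Y_T|+\int_t^T|g_s|\ud s$ the \emph{defect} of the triple. By \eqref{eq:basic} and \eqref{eq:short}, $R\in L^p$ depends continuously on $(Y_T,F)\in L^p\times\cL^p$.

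\subsection{A priori estimates}

We compare a full a priori estimate with a seemingly much weaker one.
\begin{itemize}
\item[$(E_p^t)$] There is $C$ such that $\|(Y,Z)\|_{p,[t,T]}\le C\|R\|_p$ for every $p$-triple on $[t,T]$.
\item[$(D_r)$] There is $C_0$ such that $|Y_0|\le C_0\int_0^Tk_s\ud s$ for every deterministic $k\ge0$ and every $r$-triple on $[0,T]$ with $Y_T=0$ and $|F|\le\cN(Y,Z)+k$.
\end{itemize}
The first estimate gives solvability by the method of continuity.

\begin{lemma}\label{lem:cont}
Assume $(E_p^t)$. Then every equation \eqref{eq:bsde} that is posed on $[t,T]$, with $(Y,Z)=0$ before $t$, and satisfies (H1)--(H3) has a unique solution in $\cS^p\times\cH^p$ over $[t,T]$.
\end{lemma}

\begin{proof}
For $F\in\cL^p$ let $(Y,Z,F)$ be the triple with $Y_T=\xi$, and put $\Phi F=f(\cdot,Y,Z)\in\cL^p$. Let $H_\lambda=I-\lambda\Phi$ for $\lambda\in[0,1]$. It suffices to show that $H_1$ is bijective.

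The difference of the triples given by $F$ and $F'$ has defect at most $\int_t^T|H_\lambda F-H_\lambda F'|\ud s$. Hence $(E_p^t)$, (H2) and \eqref{eq:short} yield
\[
\|\Phi F-\Phi F'\|_{\cL^p}\le C'\|H_\lambda F-H_\lambda F'\|_{\cL^p},
\]
with $C'$ independent of $\lambda$. In particular every $H_\lambda$ is injective. If $H_\lambda$ is bijective, then $\Phi H_\lambda^{-1}$ is $C'$-Lipschitz. So $H_{\lambda+h}=(I-h\Phi H_\lambda^{-1})H_\lambda$ is bijective when $0\le hC'<1$. Starting from $H_0=I$, we reach $\lambda=1$ in finitely many steps.
\end{proof}

The second estimate can be moved to any starting time.

\begin{lemma}\label{lem:shift}
Assume $(D_r)$. Let $(Y,Z,F)$ be an $r$-triple on $[t,T]$ with $Y_T=0$ and $|F|\le\cN(Y,Z)+k$, where the whole path of $k\ge0$ is $\cF_t$-measurable. Then $|Y_t|\le C_0\int_t^Tk_s\ud s$ a.s.
\end{lemma}

\begin{proof}
The Brownian motion $W^t=W_{t+\cdot}-W_t$ is independent of $\cF_t$. Up to null sets, $Y$, $Z$ and $F$ are Borel functionals of $(W|_{[0,t]},W^t)$ that do not anticipate $W^t$. Freeze the first argument. By Fubini's theorem, the integrability conditions and the bound on $F$ hold for almost every frozen path. So does the equation of the triple, as one sees by approximating $Z$ with step processes and passing to a subsequence.

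Now shift time by $t$ and extend the processes by zero on $(T-t,T]$. Since $Y_T=0$, the result is an $r$-triple on $[0,T]$ for $W^t$. It satisfies the hypothesis of $(D_r)$ with a deterministic $k$. Property $(D_r)$ depends only on the law of the Brownian motion, so the claim follows.
\end{proof}

\begin{proposition}[A priori estimates for all $p$]\label{prop:extra}
If $(D_r)$ holds for some $r$, then $(E_p^t)$ holds for all $p$ and all $t\in[0,T]$. The constant depends only on $p,T,\kappa$ and $C_0$.
\end{proposition}

\begin{proof}
Put $q=p\vee r$. We run the argument first for $p\ge r$ and then for $p<r$. In the second run $(E_q^t)$ is therefore already known for every $t$. Choose $h\in(0,1]$ with
\[
c_p\,\kappa\,(C_0+1)\sqrt h\le\tfrac12 .
\]
The estimate $(E_p^T)$ is trivial. Let $t'=(t+h)\wedge T$ and assume $(E_p^{t'})$ with constant $C$. We prove $(E_p^t)$. Because $h$ does not depend on $C$, finitely many such steps give the result.

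Let $(Y,Z,F)$ be a $p$-triple on $[t,T]$, decomposed as in \eqref{eq:dec}. By truncating $Y_T$ and $F$ and using continuity, we may assume that it is a $q$-triple. Let $(Y^-,Z^-)$ and $(Y^+,Z^+)$ be the products of $(Y,Z)$ with $\1_{[t,t')}$ and $\1_{[t',T]}$. Put
\[
n=\|(Y,Z)\|_{p,[t,t']},\qquad k=\cN(Y^-,Z^-),\qquad A=\int_t^Tk_s\ud s .
\]
The path of $k$ is $\cF_{t'}$-measurable, and $\|A\|_p\le\kappa\sqrt h\,n$ by \eqref{eq:short}.

\smallskip
\textsf{Step 1: the value at $t'$.} By Lemma \ref{lem:cont} there is a $q$-triple $(Y',Z',F')$ on $[t',T]$ with $Y'_T=Y_T$ and $F'=e\,\cN(Y',Z')+g$. Its defect is at most $R$, so $\|Y'_{t'}\|_p\le C\|R\|_p$. On $[t',T]$ we have
\[
|F-F'|\le|\cN(Y,Z)-\cN(Y',Z')|\le\cN(Y^+-Y',Z^+-Z')+k .
\]
Lemma \ref{lem:shift} gives $|Y_{t'}-Y'_{t'}|\le C_0A$. Thus $\|Y_{t'}\|_p\le C\|R\|_p+C_0\|A\|_p$.

\smallskip
\textsf{Step 2: the interval $[t,t']$.} Here $|F|\le k+|g|$. By \eqref{eq:basic} and Step 1,
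\[
n\le c_p\big((C+1)\|R\|_p+(C_0+1)\|A\|_p\big)\le c_p(C+1)\|R\|_p+\tfrac12n .
\]
Hence $n\le2c_p(C+1)\|R\|_p$ and $\|A\|_p\le(C+1)\|R\|_p$.

\smallskip
\textsf{Step 3: the interval $[t',T]$.} The triple $(Y^+,Z^+,F\1_{[t',T]})$ on $[t',T]$ has defect at most $R+A$. Therefore $\|(Y,Z)\|_{p,[t',T]}\le C(C+2)\|R\|_p$. Together with Step 2 this proves $(E_p^t)$.
\end{proof}

\subsection{Existence and uniqueness do not depend on $p$}

If $(D_p)$ fails, we can glue approximate solutions on disjoint events to obtain a single ill-posed equation.

\begin{proposition}\label{prop:glue}
Suppose that $(D_p)$ fails. Then there are a linear generator $\ell$ satisfying (H2) and a process $f^0\in\cH^p$ such that \eqref{eq:bsde}, with $\xi=0$ and $f=\ell+f^0$, has either no solution or several solutions in $\cS^p\times\cH^p$. For $\cN=\Nav$, the value $\ell(s,Y,Z)$ is obtained by applying a random linear map of norm at most one to $((Y*\mu)(s),(Z*\nu)(s))$.
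\end{proposition}

In particular, for $\Nav$ the ill-posed equation has the form \eqref{eq:drz} and meets the standing assumptions of \cite{DRZ}.

\begin{proof}
\textsf{Step 1: linearization.} Take a triple $(U,V,G)$ on $[0,T]$ with decomposition $G=e\,\cN(U,V)+g$, and put $\Gamma=(U*\mu,V*\nu)$. Define
\begin{align*}
\ell(s,Y,Z)&=e_s\big\langle\hat\Gamma_s,((Y*\mu)(s),(Z*\nu)(s))\big\rangle&&\text{if }\cN=\Nav,\\
\ell(s,Y,Z)&=e_s\big(\langle\hat U,Y\rangle*\mu+\langle\hat V,Z\rangle*\nu\big)(s)&&\text{if }\cN=\Npa .
\end{align*}
This linear generator satisfies (H2) and vanishes wherever $G$ does. Moreover $G-\ell(\cdot,U,V)=g$.

\smallskip
\textsf{Step 2: approximate solutions.} Since $(D_p)$ fails, there are $p$-triples $(Y^n,Z^n,F^n)$ on $[0,T]$ with $Y^n_T=0$, $|Y^n_0|=1$ and defects $R^n\to0$ in $L^p$. By continuity we may cut off $F^n$ near $T$ and normalize again. So we may assume that the $n$th triple vanishes after $T-t_n$, where $t_1<1\wedge T$ and $t_n$ decreases strictly to $0$.

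Choose events $A_n\in\sigma(W_{t_n}-W_{t_{n+1}})$ of probability $2^{-n}$, and put $B_n=A_n\setminus\bigcup_{j>n}A_j$. The events $B_n\in\cF_{t_n}$ are disjoint, and $\beta_n:=\IP(B_n)^{1/p}>0$ by independence. Regard $F^n$ as a functional of the Brownian path. Let $(U^n,V^n,G^n)$ be the triple on $[0,T]$ with $U^n_T=0$ and
\[
G^n_s=\1_{B_n}\1_{\{s\ge t_n\}}F^n_{s-t_n}(W_{t_n+\cdot}-W_{t_n}).
\]
On $[t_n,T]$ it equals $\1_{B_n}$ times the shifted copy of $(Y^n,Z^n,F^n)$. In particular $\|G^n\|_{\cL^p}\ge\|U^n_{t_n}\|_p=\beta_n$. Put $k^n=\cN(U^n\1_{[0,t_n)},V^n\1_{[0,t_n)})$. By \eqref{eq:basic} and \eqref{eq:short},
\[
\|k^n\|_{\cL^p}\le\kappa c_p\sqrt{t_n}\,\beta_n .
\]
The defect of $(U^n,V^n,G^n)$ has $L^p$-norm at most $\beta_n\|R^n\|_p+\|k^n\|_{\cL^p}$.

\smallskip
\textsf{Step 3: gluing.} Let $\ell^n$ be the generator that Step 1 attaches to $(U^n,V^n,G^n)$. It vanishes off $B_n$, so $\ell=\sum_n\ell^n$ satisfies (H2) and has the stated form. Define a bounded linear operator $J$ on $\cL^p$ by $JF=\ell(\cdot,Y,Z)$, where $(Y,Z,F)$ is the triple with $Y_T=0$.

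On $B_n$ we have $\ell=\ell^n$. Off $B_n$ we have $G^n=0$ and $|JG^n|\le\cN(U^n,V^n)=k^n$. Therefore
\[
\|(I-J)G^n\|_{\cL^p}\le\beta_n\|R^n\|_p+2\|k^n\|_{\cL^p}=o\big(\|G^n\|_{\cL^p}\big).
\]
By the bounded inverse theorem, $I-J$ is not bijective. Solutions of the equation in the statement correspond to solutions of $(I-J)F=f^0$. If $I-J$ is not injective, take $f^0=0$. Otherwise some $G$ lies outside its range. Then so does $f^0=JG=G-(I-J)G$, and this process belongs to $\cH^p$.
\end{proof}

\begin{theorem}\label{thm:equiv}
Fix $T,m,d$ and $\cN\in\{\Nav,\Npa\}$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\cN$ is well posed in $L^p$ for some $p\in(1,\infty)$;
\item $(D_r)$ holds for some $r\in(1,\infty)$;
\item $(E_p^0)$ holds for every $p\in(1,\infty)$;
\item $\cN$ is well posed in $L^p$ for every $p\in(1,\infty)$.
\end{enumerate}
In this case the solutions for two sets of data $(\xi^i,f^i)$ satisfying (H1)--(H3) obey
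\begin{equation}\label{eq:apriori}
\|Y^1-Y^2\|_{\cS^p}+\|Z^1-Z^2\|_{\cH^p}\le C\big(\|\xi^1-\xi^2\|_p+\|(f^1-f^2)(\cdot,Y^2,Z^2)\|_{\cL^p}\big),
\end{equation}
where $C$ depends only on $p,T,\kappa$ and $C_0$.
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are Proposition \ref{prop:glue}, Proposition \ref{prop:extra} and Lemma \ref{lem:cont}, and (d)$\Rightarrow$(a) is trivial. Estimate \eqref{eq:apriori} is $(E_p^0)$ applied to the difference of the two solutions.
\end{proof}

\begin{remark}
\cite{DI} and \cite{ROA} allow the wider class of generators with $|\delta f|^2\le K(|\delta Y|^2+|\delta Z|^2)*\rho$ for a probability measure $\rho$. In that class the small factor in \eqref{eq:short} is lost, and well-posedness does depend on $p$.

To see this, let $m=d=1$, $0<c<1$ and $1<p<1+c^2$. On $[0,T/2)$ put $\varphi(s)=(T/2-s)^{-1/2}$ and $\gamma(s)=\int_0^s\varphi^2$. Then $\int_0^s\varphi\,\ud W=B_{\gamma(s)}$ for a Brownian motion $B$ on $[0,\infty)$. Let $\tau=\inf\{u:1+B_u=c\sqrt u\}$. Up to time $\tau$, the process $(1+B_u)^p-c^pu^{p/2}$ is nonnegative and has drift at most $-\frac p2c^{p-2}(1+c^2-p)u^{p/2-1}$. Hence $\E[\tau^{p/2}]<\infty$. So $Z=\varphi\1_{\{\gamma\le\tau\}}$, extended by zero, lies in $\cH^p$. With $Y_0=1$ it gives a nonzero solution for
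\[
\xi=0,\qquad f(s,Z)=\frac{2c}T\,\1_{\{s>T/2\}}\Big(\int_0^s|Z_u|^2\ud u\Big)^{1/2}.
\]
This generator belongs to the wider class, with $\rho$ uniform on $[0,T]$ and $K=4c^2/T$. For small $c$ that class is well posed in $L^2$ by \citet[Theorem 2.1]{DI}.
\end{remark}

\section{The critical horizon}\label{sec:critical}

\subsection{A deterministic delay equation}

Put $\bar\nu=0$ if $m=1$, and $\bar\nu=\nu$ if $m\ge2$. Consider
\begin{equation}\label{eq:x}
x'=-x*\mu-\frac{(x*\bar\nu)^2}{2x}\quad\text{a.e.},\qquad x(0)=1 .
\end{equation}
The right-hand side is Lipschitz for the supremum norm on functions that lie between two positive constants. So \eqref{eq:x} has a unique positive, locally absolutely continuous solution on a maximal interval $[0,T^*)$. This solution is nonincreasing, and $x(T^*-)=0$ if $T^*<\infty$. We call $T^*=T^*(\mu,\bar\nu)\in(0,\infty]$ the \emph{critical horizon}.

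Without delay, that is, for measures carried by $\{0\}$, $x$ is an exponential and $T^*=\infty$. For $m=1$ and $\mu(\ud u)=c\,\ud u$ on a long interval, $x(t)=\cos(\sqrt c\,t)$. This gives the threshold $\pi/(2\sqrt c)$ that \citet[Example 2]{DI} found for one linear equation.

\begin{proposition}\label{prop:key}
Let $T<T^*$, and let $k\ge0$ be deterministic and integrable. Every $2$-triple on $[0,T]$ with $Y_T=0$ and $|F|\le\Npa(Y,Z)+k$ satisfies
\[
x(T)\,|Y_0|\le\int_0^Tx(T-s)\,k_s\,\ud s .
\]
\end{proposition}

\begin{proof}
Define bounded nonnegative functions on $[0,T]$ by
\begin{equation}\label{eq:weights}
w(s)=x(T-s),\qquad a(s)=(x*\mu)(T-s),\qquad b(s)=(x*\nu)(T-s),\qquad\theta=b/w .
\end{equation}
Note that $b$ is defined with $\nu$, not with $\bar\nu$. By \eqref{eq:fubini}, all integrable $y,z$ satisfy
\begin{equation}\label{eq:dual}
\int_0^Tw\,(y*\mu+z*\nu)\,\ud s=\int_0^T(ay+bz)\,\ud s .
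\end{equation}

\textsf{Case $m=1$.} Here $w'=a$. Let $\sgn(0)=-1$, and let $\ud\IQ/\ud\IP$ be the stochastic exponential of $\int\theta\sgn(Y)\hat Z\,\ud W$ at time $T$. This density lies in $L^2$ because $\theta$ is bounded. Let $W^{\IQ}$ be the $\IQ$-Brownian motion given by Girsanov's theorem. Tanaka's formula reads
\[
\ud|Y|=\big(\theta|Z|-\sgn(Y)F\big)\ud s+\sgn(Y)Z\,\ud W^{\IQ}+\ud L
\]
with $L$ nondecreasing. Multiplying by $w$ and integrating by parts, we get
\[
0=|Y_T|\ge x(T)|Y_0|+\int_0^T\big(a|Y|+b|Z|-w|F|\big)\ud s+\int_0^Tw\sgn(Y)Z\,\ud W^{\IQ}.
\]
By \eqref{eq:dual}, applied path by path, the Lebesgue integral is at least $-\int_0^Twk\,\ud s$. The Cauchy--Schwarz inequality gives $\E^{\IQ}[(\int_0^T|Z|^2\ud s)^{1/2}]<\infty$, so the stochastic integral has $\IQ$-mean zero. Taking $\IQ$-expectations proves the claim.

\smallskip
\textsf{Case $m\ge2$.} Here $w'=a+\frac12\theta^2w$. For $\varepsilon>0$ put $y(s)=(\varepsilon^2+\E|Y_s|^2)^{1/2}$ and $z(s)=\|Z_s\|_2$. By It\^o's formula $y$ is absolutely continuous, and
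\[
2yy'=z^2-2\E\langle Y,F\rangle\ge z^2-2y\,(y*\mu+z*\nu+k).
\]
The last step uses the inequalities of Cauchy--Schwarz and Minkowski. Since $z^2/(2y)\ge\theta z-\frac12\theta^2y$, it follows that
\[
(wy)'\ge ay+bz-w\,(y*\mu+z*\nu)-wk .
\]
Integration and \eqref{eq:dual} give $\varepsilon-x(T)y(0)\ge-\int_0^Twk\,\ud s$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{The optimal existence and uniqueness result}

\begin{theorem}\label{thm:main}
Let $m,d\ge1$ and $p\in(1,\infty)$.
\begin{enumerate}[(i)]
\item The gauge $\Npa$ is well posed in $L^p$ if and only if $T<T^*$.
\item The gauge $\Nav$ is well posed in $L^p$ if $T<T^*$. The converse holds if $m=1$, if $\nu=0$, or if $\mu=0$ and $\nu$ is a point mass.
\end{enumerate}
For $T<T^*$, estimate \eqref{eq:apriori} holds with a constant that depends only on $p,T,\kappa$ and $x(T)$.
\end{theorem}

\begin{proof}
If $T<T^*$, Proposition \ref{prop:key} gives $(D_2)$ for both gauges, with $C_0=1/x(T)$. So Theorem \ref{thm:equiv} applies. Now let $T\ge T^*$. By the same theorem it suffices to find triples with $|Y_0|=1$ and arbitrarily small defect.

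Suppose first that $m=1$ or $\nu=0$. Extend $x$ by zero from $T^*$ on. For a unit vector $v$ take $Y=xv$, $Z=0$ and $F=-x'v$. This triple has defect zero for both gauges.

Now let $m\ge2$. Fix $S<T^*$ and define $w,a,b,\theta$ by \eqref{eq:weights} with $S$ in place of $T$. Let $y$ solve the linear Volterra equation
\[
y'=\tfrac12\theta^2y-y*\mu-(\theta y)*\nu\quad\text{on }[0,S],\qquad y(0)=1 .
\]
Then $(wy)'=ay+b\,\theta y-w\,(y*\mu+(\theta y)*\nu)$. By \eqref{eq:dual} this has integral zero over $[0,S]$, so $y(S)=x(S)$. Let $S'$ be the first zero of $y$, or $S'=S$ if there is none. Then $y\ge0$ on $[0,S']$ and $y(S')\le x(S)$.

Identify a plane in $\R^m$ with $\mathbb C$, and let $W^{(1)}$ be the first coordinate of $W$. On $[0,S']$ put
\[
\Theta_t=\exp\Big(i\int_0^t\theta\,\ud W^{(1)}\Big),\qquad Y=y\,\Theta,
\]
and keep $Y$ constant after $S'$. By It\^o's formula, $Y$ is the first component of a bounded triple which satisfies, on $[0,S']$,
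\[
|Y|=y,\qquad|Z|=\theta y,\qquad F=\big(y*\mu+(\theta y)*\nu\big)\Theta .
\]
Thus $|F|=\Npa(Y,Z)$ before $S'$, and $F=0$ afterwards. The defect is $y(S')\le x(S)$, which tends to $0$ as $S\uparrow T^*$. Finally, the two gauges coincide when $\mu=0$ and $\nu$ is a point mass.
\end{proof}

For example, a real-valued equation \eqref{eq:drz} whose generator does not depend on $y$ is uniquely solvable for all $K$, $T$, $\az$ and $p$. This fails for $m=2$ and $d=1$. The difference is that in the plane the noise can increase $|Y|$ deterministically, by acting orthogonally to $Y$.

\begin{remark}
Let $\mu=0$ and let $\nu$ be arbitrary. Then $T^*$ is asymptotically sharp for $\Nav$ in the following sense: if $m,d\ge n\ge2$, then $\Nav$ is ill posed for $T\ge T^*(0,\nu_n)$, where $\nu_n=(1-1/n)^{1/2}\nu$. Indeed, repeat the construction above for $\nu_n$. Replace $\Theta$ by the time-changed Brownian motion on the unit sphere of $\R^n$ given by
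\[
\ud\Theta=\theta\,(n-1)^{-1/2}(I-\Theta\Theta^\top)\,\ud W-\tfrac12\theta^2\Theta\,\ud t,
\]
where only $n$ coordinates of $W$ are used. Then $\operatorname{tr}Z=\sqrt{n-1}\,\theta y$. Hence $|Z*\nu|\ge n^{-1/2}\operatorname{tr}(Z*\nu)=(\theta y)*\nu_n=|F|$ before $S'$.

For $\Nav$ in a fixed dimension $m\ge2$ and with general measures, we have no formula for the exact threshold. It is at least $T^*$, and by Theorem \ref{thm:equiv} it does not depend on $p$.
\end{remark}

\section{Explicit conditions and optimal constants}\label{sec:explicit}

We begin with a comparison lemma. Its proof adapts the generalized characteristic equation from the oscillation theory of linear delay equations; see \cite{GL}.

\begin{lemma}\label{lem:comp}
Suppose that a positive absolutely continuous function $v$ on $[0,T]$ satisfies $-v'\ge v*\mu+(v*\bar\nu)^2/(2v)$ a.e. Then $T<T^*$. Moreover, the solution $x$ of \eqref{eq:x} is log-concave on $[0,T^*)$.
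\end{lemma}

\begin{proof}
Equation \eqref{eq:x} says that $\lambda=-x'/x$ is a fixed point of the order-preserving map
\[
(\Psi\lambda)(t)=\int_{[0,t]}e^{\int_{t-u}^t\lambda}\mu(\ud u)+\frac12\Big(\int_{[0,t]}e^{\int_{t-u}^t\lambda}\bar\nu(\ud u)\Big)^2 .
\]
The hypothesis reads $\Psi(-v'/v)\le-v'/v$. So the iterates $\Psi^n0$ increase and stay below $-v'/v$. Their limit $\lambda$ is an integrable fixed point. Hence $\exp(-\int_0^t\lambda)$ solves \eqref{eq:x} on $[0,T]$, and $T<T^*$.

The map $\Psi$ preserves the class of nonnegative nondecreasing functions, so $\lambda$ is nondecreasing. Taking $v=x$ and any $T<T^*$ gives the last claim.
\end{proof}

\subsection*{The constant $7/4$}

\begin{theorem}\label{thm:74}
\begin{enumerate}[(i)]
\item $T^*(\mu,0)\ge7/(4\|\mu\|)$, with equality for $\mu=c\,\delta_{5/(8c)}$, $c>0$.
\item $T^*(\mu,\nu)\ge7/\big(4(2\|\mu\|+\|\nu\|^2)\big)$, with equality for $\mu=0$ and $\nu=c\,\delta_{5/(8c^2)}$, $c>0$.
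\end{enumerate}
\end{theorem}

\begin{proof}
For (i) we rescale time so that $\|\mu\|=1$. Moving the mass of $(2,\infty)$ to the point $2$ does not change $x$ on $[0,2]$. So it suffices to consider probability measures $\rho$ on $[0,2]$. For such $\rho$, the solution of $x'=-x*\rho$ with $x(0)=1$ is
\[
x_\rho(t)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int(t-u)_+^n\,\rho^{*n}(\ud u).
\]
It is jointly continuous in $t$ and $\rho$ for the weak topology. For $\rho=\delta_{5/8}$ we get $x_\rho(7/4)=1-\frac98+\frac18=0$. By compactness there is a least time $\tau\in(0,7/4]$ at which some $x_\rho$ vanishes. Choose $\mu$ with $x_\mu(\tau)=0$ and write $x=x_\mu$. We must show that $\tau=7/4$.

\smallskip
\textsf{Step 1: $\mu$ is a point mass.} By minimality of $\tau$, we have $x_\rho(\tau)\ge0$ for every $\rho$. Variation of constants gives $x_\rho-x=-x*x_\rho*(\rho-\mu)$. Let $G(t)=\int_0^tx(s)x(t-s)\ud s$, with $G=0$ at negative times. Take $\rho=(1-\varepsilon)\mu+\varepsilon\delta_u$, evaluate at $\tau$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives
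\[
G(\tau-u)\le\int G(\tau-v)\,\mu(\ud v)\qquad\text{for all }u\in[0,2].
\]
So $\mu$ is carried by the maximizers of $u\mapsto G(\tau-u)$.

A convolution of log-concave functions is log-concave \citep{Prekopa}. By Lemma \ref{lem:comp}, $G$ is therefore positive and log-concave on $(0,\tau]$. Its maximizers there form an interval $[t_1,t_2]$, and $G$ is nondecreasing on $[0,t_2]$.

Suppose that $t_1<t_2$. On $(t_1,t_2)$ we have $0=G'=x-G*\mu$, where $x$ is nonincreasing and $G*\mu$ is nondecreasing. So $x$ is constant there, which forces $\mu([0,t_2))=0$. But then $G'=1$ on $(0,t_2)$, a contradiction. Hence $\mu=\delta_u$ for some $u<\tau$.

\smallskip
\textsf{Step 2: point masses.} We have $u>1/3$, since otherwise Lemma \ref{lem:comp} with $v(t)=e^{-3t}$ would give $T^*=\infty$. Iterate the equation $x(t)=1-\int_0^{(t-u)_+}x$ four times. The remainder is nonnegative because $x\ge0$ on $[0,\tau]$. Therefore
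\[
0=x(\tau)\ge1-(\tau-u)+\tfrac12(\tau-2u)_+^2-\tfrac16(\tau-3u)_+^3 .
\]
If $\tau\le2u$, the right-hand side is at least $1-\tau/2>0$. So $\tau>2u$. Put
\[
\eta=\tfrac74-\tau\ge0,\qquad\sigma=\tau-2u-\tfrac12,\qquad\zeta=(\tau-3u)_+<\tfrac34 .
\]
The inequality becomes $\eta+\sigma^2\le\zeta^3/3\le\zeta^2/4$. In particular $\eta<1/4$ and $|\sigma|\le\zeta/2$. If $\zeta>0$, then $2\zeta=3\sigma+\eta-\frac14<\frac32\zeta$, which is absurd. Hence $\zeta=0$ and $\eta=0$. This proves (i), including the case of equality.

\smallskip
\textsf{Step 3: proof of (ii).} Let $\rho=2\mu+\|\nu\|\nu$ and suppose $\|\rho\|T<7/4$. By (i), the solution of $U'=-U*\rho$, $U(0)=1$, is positive and nonincreasing on $[0,T]$. Put $v=\sqrt U$. The monotonicity of $v$ and the Cauchy--Schwarz inequality give
\[
-2vv'=2\,v^2*\mu+\|\nu\|\,v^2*\nu\ge2v\,(v*\mu)+(v*\nu)^2 .
\]
Lemma \ref{lem:comp} yields $T<T^*(\mu,\nu)$. If $\mu=0$ and $\nu=c\,\delta_u$, then $x^2=U$, so the case of equality follows from (i).
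\end{proof}

\begin{corollary}\label{cor:explicit}
Assume \eqref{eq:explicit}. For every $p\in(1,\infty)$, $\xi\in L^p$ and $f(\cdot,0,0)\in\cL^p$, equation \eqref{eq:drz} has a unique solution in $\cS^p\times\cH^p$. For all $p$, $m$ and $d$, this becomes false if equality is allowed in \eqref{eq:explicit}.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:74} with Proposition \ref{prop:glue}. In both cases of equality the extremal delay is $5T/14$.
\end{proof}

\begin{remark}
Put $\alpha=\|\ay\|\vee\|\az\|$. The constant $C_p$ in Theorem 2.14 of \cite{DRZ} is at least $2^{3p-2}$. The hypothesis of that theorem therefore forces $K\alpha^2T\max\{1,T\}<1/16$, which implies \eqref{eq:explicit}. The conditions of \cite{LT} quoted in the introduction also imply \eqref{eq:explicit}.
\end{remark}

\subsection*{Solvability on every horizon}

For $\bar\nu=0$ the next statement is the classical non-oscillation criterion \citep{GL}. By Theorem \ref{thm:main} it determines the delays for which $\Npa$ needs no restriction on $T$.

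\begin{theorem}
We have $T^*=\infty$ if and only if some $\lambda\ge0$ satisfies
\begin{equation}\label{eq:char}
\int e^{\lambda u}\mu(\ud u)+\frac12\Big(\int e^{\lambda u}\bar\nu(\ud u)\Big)^2\le\lambda .
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:char} holds, apply Lemma \ref{lem:comp} with $v(t)=e^{-\lambda t}$. Conversely, let $T^*=\infty$. The nondecreasing function $-x'/x$ has a limit $\lambda\in[0,\infty]$. If $\lambda$ is finite, Fatou's lemma in the fixed point equation for $\Psi$ gives \eqref{eq:char}.

It remains to show that $\lambda<\infty$. This is clear if $\mu$ and $\bar\nu$ are carried by $\{0\}$. Otherwise $\mu$ or $\bar\nu$ charges $[2h,\infty)$ for some $h>0$. Put $\psi=x$ in the first case and $\psi=x^2$ in the second. Then $-\psi'(t)\ge c\,\psi(t-2h)$ for some $c>0$ and almost all large $t$. Integration over $[t,t+h]$ gives $\psi(t)\ge ch\,\psi(t-h)$. So $\int_{t-h}^t(-x'/x)$ stays bounded, and $\lambda<\infty$.
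\end{proof}

For instance, consider generators $f(s,Z_{s-u})$ with Lipschitz constant $c$ and $m\ge2$. This class is well posed on every horizon exactly when $c^2u\le1/e$. For generators $f(s,Y_{s-u})$ in any dimension, the condition is $cu\le1/e$.

\begin{thebibliography}{13}

\bibitem[Cordoni et~al.(2016)]{CDMZ}
F.~Cordoni, L.~Di~Persio, L.~Maticiuc, and A.~Z\u{a}linescu.
A stochastic approach to path-dependent nonlinear Kolmogorov equations via BSDEs with time-delayed generators and applications to finance.
arXiv:1602.05793, 2016.

\bibitem[Delarue(2002)]{Delarue}
F.~Delarue.
On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case.
\emph{Stochastic Process. Appl.}, 99:209--286, 2002.

\bibitem[Delong and Imkeller(2010)]{DI}
{\L}.~Delong and P.~Imkeller.
Backward stochastic differential equations with time delayed generators -- results and counterexamples.
\emph{Ann. Appl. Probab.}, 20(4):1512--1536, 2010. arXiv:1005.4701.

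\bibitem[dos Reis et~al.(2011)]{DRZ}
G.~dos Reis, A.~R\'eveillac, and J.~Zhang.
FBSDE with time delayed generators: $L^p$-solutions, differentiability, representation formulas and path regularity.
\emph{Stochastic Process. Appl.}, 121(9):2114--2150, 2011. arXiv:1008.1149.

\bibitem[El~Karoui et~al.(1997)]{EPQ}
N.~El~Karoui, S.~Peng, and M.~C. Quenez.
Backward stochastic differential equations in finance.
\emph{Math. Finance}, 7(1):1--71, 1997.

\bibitem[Gy\H{o}ri and Ladas(1991)]{GL}
I.~Gy\H{o}ri and G.~Ladas.
\emph{Oscillation Theory of Delay Differential Equations with Applications}.
Clarendon Press, Oxford, 1991.

\bibitem[Hua and Luo(2022)]{HL}
T.~Hua and P.~Luo.
A unified approach to global solvability for FBSDEs with diagonal generators.
arXiv:2211.00913, 2022.

\bibitem[Luo and Tangpi(2015)]{LT}
P.~Luo and L.~Tangpi.
BSDEs on finite and infinite horizon with time-delayed generators.
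arXiv:1509.01991, 2015.

\bibitem[Ma et~al.(2015)]{MWZZ}
J.~Ma, Z.~Wu, D.~Zhang, and J.~Zhang.
On well-posedness of forward-backward SDEs -- a unified approach.
\emph{Ann. Appl. Probab.}, 25(4):2168--2214, 2015.

\bibitem[Pardoux and Peng(1990)]{PP}
E.~Pardoux and S.~Peng.
Adapted solution of a backward stochastic differential equation.
\emph{Syst. Control Lett.}, 14(1):55--61, 1990.

\bibitem[Pr\'ekopa(1973)]{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[Ren et~al.(2021)]{ROA}
Y.~Ren, J.~M. Owo, and A.~Aman.
$L^p$-solutions of backward stochastic differential equations with time-delayed generators.
arXiv:2110.00754, 2021.

\bibitem[Zhou(2025)]{Zhou}
X.~Zhou.
Coupling of forward-backward stochastic differential equations on the Wiener space, and application on regularity.
arXiv:2506.10213, 2025.

\end{thebibliography}

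\end{document}
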